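# Tail events and asymptotic observables: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros, Fraas, Fröhlich and Schubnel proved that the bounded tail-measurable functions of an infinite sequence of quantum measurements are represented in the algebra of asymptotic observables. They assume ideal decoherence, asymptotic abelianness and a separable Hilbert space. We give a short proof that uses only a consequence of the first assumption. It also shows that their map is a \*-homomorphism on all bounded measurable functions, not only on tail functions. The argument is that the events represented by projections in a given von Neumann algebra form a σ-algebra, so it suffices to look at one measurement at a time.

## 1. Setting and results

### Setting

Let $M\supseteq M_1\supseteq M_2\supseteq\cdots$ be von Neumann algebras on a Hilbert space $H$, and put $M_\infty=\bigcap_n M_n$. Let $X$ be a finite set of outcomes. For each $n\ge1$ we are given orthogonal projections
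$$P_n(a)\in M_n\quad(a\in X),\qquad \sum_{a\in X}P_n(a)=1 .$$

In the notation of [1], $M=\mathcal E^-$, $M_n=\mathcal E^-_{\ge t_n}$ and $P_n(a)=\Pi_a(t_n)$. The measurement times $t_n$ tend to infinity, as is used tacitly in [1, §3.2]. Thus $M_\infty$ is the *algebra of asymptotic observables* $\mathcal E_\infty=\bigcap_t\mathcal E^-_{\ge t}$.

A *history* is a point $x=(x_1,x_2,\dots)$ of $\Xi=X^{\mathbb N}$. Put
$$\mathcal F_n=\sigma(x_n,x_{n+1},\dots),\qquad \Sigma=\mathcal F_1,\qquad \mathcal T=\bigcap_n\mathcal F_n .$$
Let $\mathcal L$ be the \*-algebra of bounded $\Sigma$-measurable complex functions, and let $\mathcal L_\infty$ be the subalgebra of $\mathcal T$-measurable ones.

A *cylinder* is a set $[a_1,\dots,a_n]=\{x:x_1=a_1,\dots,x_n=a_n\}$. Given $a_1,\dots,a_n$ and $m\le n$, write
$$G_{m,n}=\big(P_m(a_m)\cdots P_n(a_n)\big)\big(P_m(a_m)\cdots P_n(a_n)\big)^* .$$
We have $\sum_{a_n}G_{1,n}=G_{1,n-1}$, where $G_{1,0}=1$. By Kolmogorov's extension theorem, each normal positive functional $\omega$ on $M$ therefore defines a measure $\mu_\omega$ on $\Sigma$, of mass $\omega(1)$, with
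$$\mu_\omega[a_1,\dots,a_n]=\omega(G_{1,n}).$$
The operator $\Phi(f)\in M$ associated with $f\in\mathcal L$ is specified by
$$\omega(\Phi(f))=\int f\,d\mu_\omega\qquad\text{for all normal states }\omega. \tag{1}$$

### The known result

In [1], $H$ is separable and two assumptions are made.

* **Ideal decoherence.** For $m<n$ and $m\le i\le n$, summing $G_{m,n}$ over $a_i$ has the effect of deleting the factors $P_i(a_i)$.
* **Asymptotic abelianness.** $M_\infty$ lies in the centre of $M$.

The main theorem [1, Theorem 1.4] states that, under these assumptions, $\Phi$ restricts to a \*-homomorphism $\mathcal L_\infty\to M_\infty$.

The proof in [1] first approximates a tail function by functions of finite windows that move to infinity. This is done simultaneously for a countable dense family of states [1, Lemma 3.1]. It then takes a weak limit inside a product of projections, moves the limit out by asymptotic abelianness, and ends with a second density argument. I know of no other published proof. The related papers [2, 3] introduce the framework and analyse concrete non-demolition models.

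### What is new

The case $i=m$ of ideal decoherence reads $\sum_{a_m}G_{m,n}=G_{m+1,n}$. Applying it for $m=1,\dots,n-1$ gives
$$\sum_{a_1,\dots,a_{n-1}}G_{1,n}=P_n(a_n)\qquad(n\ge1,\ a_n\in X). \tag{D}$$
In words, the law of each single outcome is unaffected by the earlier measurements. This is our only hypothesis.

**Theorem 1.** *Assume* (D). *For each $f\in\mathcal L$ there is a unique $\Phi(f)\in M$ satisfying* (1). *The map $\Phi:\mathcal L\to M$ is a unital \*-homomorphism, and $\Phi(f)\in M_n$ whenever $f$ is $\mathcal F_n$-measurable. In particular, $\Phi$ restricts to a \*-homomorphism $\mathcal L_\infty\to M_\infty$.*

This contains [1, Theorem 1.4]. It removes asymptotic abelianness and separability, and it extends multiplicativity from $\mathcal L_\infty$ to $\mathcal L$. The proof needs no approximation of tail events by finite windows.

The one tool, Lemma 2 below, is standard in the theory of positive operator measures (cf. [4] and [5, Appendix]), and we prove it in full. The new point is that it yields the theorem directly from (D).

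Section 2 is the entire proof of the main theorem. Sections 3 and 4 derive the two companion theorems of [1].

## 2. Proof of Theorem 1

### The definition of $\Phi$

This step is routine and does not use (D). For $u\in H$, let $\mu_u$ be the measure of the functional $\langle u,\cdot\,u\rangle$. Polarization gives complex measures $\mu_{u,v}$ with
$$\mu_{u,v}[a_1,\dots,a_n]=\langle u,G_{1,n}v\rangle .$$
A complex measure is determined by its values on cylinders. Hence $\mu_{u,v}$ is sesquilinear in $(u,v)$, and $\mu_{u,u}=\mu_u$ is positive with mass $\|u\|^2$. For real $f\in\mathcal L$, the formula
$$\langle u,\Phi(f)v\rangle=\int f\,d\mu_{u,v}$$
therefore defines a self-adjoint operator of norm at most $\|f\|_\infty$.

Extend $\Phi$ linearly to complex $f$. Then $\Phi:\mathcal L\to B(H)$ is linear, positive, unital, \*-preserving and continuous for the supremum norm. We write $\Phi(A)=\Phi(1_A)$ for $A\in\Sigma$.

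### Events represented by projections

**Lemma 2.**

(a) *If $\Phi(A)$ is a projection, then $\Phi(B\cap A)=\Phi(B)\Phi(A)$ for all $B\in\Sigma$.*

(b) *For each $n$, the class $\mathcal S_n=\{A\in\Sigma:\ \Phi(A)\text{ is a projection in }M_n\}$ is a σ-algebra.*

*Proof.* (a) If $0\le S\le T$ and $Tu=0$, then $Su=0$, because $\|S^{1/2}u\|^2\le\langle u,Tu\rangle=0$. Put $Q=\Phi(A)$ and apply this to
$$0\le\Phi(B\cap A)\le Q,\qquad 0\le\Phi(B\setminus A)\le1-Q .$$
We get $\Phi(B\cap A)(1-Q)=0$ and $\Phi(B\setminus A)Q=0$. Hence
$$\Phi(B)Q=\Phi(B\cap A)Q=\Phi(B\cap A).$$

(b) The class $\mathcal S_n$ contains $\Xi$ and is closed under complements. If $A,B\in\mathcal S_n$, then (a) gives $\Phi(A\cap B)=\Phi(A)\Phi(B)=\Phi(B)\Phi(A)$, which is a projection in $M_n$.

Finally, let $A_k\in\mathcal S_n$ increase to $A$. The increasing projections $\Phi(A_k)$ converge strongly to a projection in $M_n$. This limit is $\Phi(A)$, since $\mu_u(A_k)\to\mu_u(A)$ for every $u$. ∎

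### Conclusion

Hypothesis (D) says exactly that
$$\Phi\{x:x_k=a\}=P_k(a).$$
For $k\ge n$, this is a projection in $M_n$. So the σ-algebra $\mathcal S_n$ contains the generators of $\mathcal F_n$, and therefore
$$\boxed{\ \mathcal F_n\subseteq\mathcal S_n\quad\text{for every }n.\ }$$

Thus $\Phi(A)\in M_n$ for all $A\in\mathcal F_n$. Taking $n=1$ shows that every $\Phi(A)$ is a projection, so Lemma 2(a) gives $\Phi(1_A1_B)=\Phi(1_A)\Phi(1_B)$ for all $A,B\in\Sigma$.

Bounded measurable functions are uniform limits of simple functions. By linearity and continuity, $\Phi$ is multiplicative on $\mathcal L$ and maps $\mathcal F_n$-measurable functions into $M_n$. A function in $\mathcal L_\infty$ is $\mathcal F_n$-measurable for every $n$, so its image lies in $M_\infty$.

It remains to check (1). A normal state is given by a density matrix, so $\omega=\sum_j\langle u_j,\cdot\,u_j\rangle$ with $\sum_j\|u_j\|^2=1$. Comparing on cylinders gives $\mu_\omega=\sum_j\mu_{u_j}$, and (1) follows. Uniqueness holds because vector states separate operators. ∎

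## 3. Immediate consequences

Assume (D) throughout this section.

**Null functions.** In [1], two functions are identified if they agree $\mu_\omega$-almost everywhere for every normal state $\omega$. Since
$$\omega\big(\Phi(f)^*\Phi(f)\big)=\int|f|^2\,d\mu_\omega ,$$
the map $\Phi$ is well defined and injective on these classes. So, modulo null functions, $\mathcal L_\infty$ is isomorphic to the algebra $\mathcal O_\infty=\Phi(\mathcal L_\infty)$ of [1].

**States associated with functions.** The next statement is [1, Theorem 1.5], where it is proved for tail functions only.

**Corollary 3.** *Let $0\le f\in\mathcal L$ and let $\omega$ be a normal state. Define a normal positive functional on $M$ by*
$$\omega_f(T)=\omega\big(\Phi(f)^{1/2}\,T\,\Phi(f)^{1/2}\big).$$
*Then $d\mu_{\omega_f}=f\,d\mu_\omega$. If $\omega(\Phi(f))\ne0$, then $\omega_f/\omega(\Phi(f))$ is a normal state.*

*Proof.* By Theorem 1, $\Phi(f)^{1/2}=\Phi(\sqrt f)$. By scaling, (1) holds for all normal positive functionals. Hence
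$$\mu_{\omega_f}(A)=\omega\big(\Phi(\sqrt f)\Phi(1_A)\Phi(\sqrt f)\big)=\omega\big(\Phi(f1_A)\big)=\int_Af\,d\mu_\omega .$$
The last assertion follows from $\omega_f(1)=\omega(\Phi(f))$. ∎

**Why asymptotic abelianness is not needed.** All the $P_n(a)$ lie in the commutative algebra $\Phi(\mathcal L)$, so they commute. Conversely, if they commute, then $G_{m,n}=P_m(a_m)\cdots P_n(a_n)$ and ideal decoherence holds. Thus (D), ideal decoherence and commutativity of the $P_n(a)$ are equivalent. For two measurements this is Lüders' theorem [6]. See [7] for the relation between consistency and commutativity in more general multi-time processes.

## 4. The tail decomposition

The remaining results of [1], Theorem 1.6 and Corollary 1.7, decompose $\mu_\omega$ into mutually singular, tail-trivial, extremal measures. They are deduced there from L. Schwartz's theory of disintegration. They are independent of Theorem 1 and hold for any probability measure $\mu$ on $\Xi$. For completeness we prove them directly. The method is the classical backward martingale argument of Dynkin [8] (see also [9, Chapter 7] and [10]), and no novelty is claimed for it.

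We write $\nu(f)=\int f\,d\nu$ and use two textbook facts.

* Since $\Xi$ is compact and metrizable, $\mu$ has a regular conditional distribution given $\mathcal T$. This is a family of probability measures $\kappa_x$ such that, for each $f\in\mathcal L$, the function $x\mapsto\kappa_x(f)$ is a $\mathcal T$-measurable version of $E_\mu[f\mid\mathcal T]$.
* By the backward martingale theorem, $E_\mu[f\mid\mathcal F_n]\to E_\mu[f\mid\mathcal T]$ almost surely for each $f\in\mathcal L$.

A probability measure $\nu$ is *tail-trivial* if $\nu(A)\in\{0,1\}$ for all $A\in\mathcal T$. Put $S_\nu=\{x:\kappa_x=\nu\}$. This is a tail event, since equality can be tested on the countably many cylinders.

Let $\mathcal N$ be the set of tail-trivial $\nu$ with $\nu(S_\nu)=1$. Give it the σ-algebra generated by the maps $\nu\mapsto\nu(B)$, $B\in\Sigma$. Distinct members of $\mathcal N$ are mutually singular, because the sets $S_\nu$ are disjoint.

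As in [1], let $\mathcal K$ be the convex set of probability measures $\rho$ disintegrated by $\kappa$, meaning that
$$\rho(A\cap B)=\int_A\kappa_x(B)\,d\rho(x)\qquad(A\in\mathcal T,\ B\in\Sigma). \tag{2}$$

**Theorem 4.** *For $\mu$-almost every $x$, we have $\kappa_x\in\mathcal N$. Consequently*
$$\mu=\int_{\mathcal N}\nu\,d\lambda(\nu),$$
*where $\lambda$ is the law of $\kappa_x$ under $\mu$. Moreover, $\mathcal N$ is the set of extreme points of $\mathcal K$.*

*Proof.* For a cylinder $C$, put $g(y)=\kappa_y(C)$ and choose $\mathcal F_n$-measurable versions $g_n:\Xi\to[0,1]$ of $\mu(C\mid\mathcal F_n)$. For $\mu$-almost every $x$, the measure $\nu=\kappa_x$ has the following properties.

1. $\nu(g)=g(x)$ and $\nu(g^2)=g(x)^2$, because $g$ is $\mathcal T$-measurable.
2. $g_n\to g$ holds $\nu$-almost surely, because a $\mu$-null set has conditional probability zero.
3. $\nu(D\cap C)=\int_Dg_n\,d\nu$ for all $k\ge n\geq 1$ and all sets $D=\{y:y_n=a_n,\dots,y_k=a_k\}$. Indeed, $1_D(1_C-g_n)$ has conditional expectation zero given $\mathcal F_n$, and hence given $\mathcal T$.

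As $C$ varies, these are countably many conditions. Fix an $x$ satisfying all of them.

By property 1, $g=g(x)=\nu(C)$ holds $\nu$-almost surely. As this is true for every cylinder $C$, we get $\nu(S_\nu)=1$. By uniqueness of measures, property 3 extends to all $D\in\mathcal F_n$. For $A\in\mathcal T$, property 2 and dominated convergence then give
$$\nu(A\cap C)=\lim_n\int_Ag_n\,d\nu=\nu(A)\nu(C).$$
By uniqueness again, $\nu(A\cap B)=\nu(A)\nu(B)$ for all $B\in\Sigma$. Taking $B=A$ shows that $\nu$ is tail-trivial. Thus $\kappa_x\in\mathcal N$, and the decomposition follows from $\mu=\int\kappa_x\,d\mu(x)$.

Now let $\nu\in\mathcal N$. For $\rho=\nu$, both sides of (2) equal $\nu(A)\nu(B)$, so $\nu\in\mathcal K$. Suppose $\nu=t\rho+(1-t)\rho'$ with $\rho,\rho'\in\mathcal K$ and $0<t<1$. Then $\rho(S_\nu)=1$, so $\rho=\int\kappa_x\,d\rho(x)=\nu$. Hence $\nu$ is extreme.

Conversely, let $\rho$ be extreme in $\mathcal K$. Conditioning on a tail event of positive probability preserves (2). If some $A\in\mathcal T$ had $0<\rho(A)<1$, then $\rho$ would be a proper mixture of the distinct members $\rho(\cdot\mid A)$ and $\rho(\cdot\mid A^c)$ of $\mathcal K$. So $\rho$ is tail-trivial. For each cylinder $C$, the function $x\mapsto\kappa_x(C)$ is then $\rho$-almost surely equal to its mean, which is $\rho(C)$ by (2). Hence $\rho(S_\rho)=1$ and $\rho\in\mathcal N$. ∎

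Taking $\mu=\mu_\omega$ gives Theorem 1.6 and Corollary 1.7 of [1].

**Remark.** A comment after Theorem 1.6 in [1] says that the components do not depend on the normal state $\omega$. For the conditional measures used there and here, this fails in general.

Let $\beta$ be the fair coin measure on $\{0,1\}^{\mathbb N}$. Take $H=L^2(\beta)$, $M_n=L^\infty(\mathcal F_n,\beta)$, $M=M_1$ and $P_n(a)=1_{\{x_n=a\}}$. Since $M$ is abelian, ideal decoherence and asymptotic abelianness both hold. The unit vectors $1$ and $\sqrt2\,1_{\{x_1=0\}}$ give the distinct product measures $\beta$ and $\beta(\cdot\mid x_1=0)$. By Kolmogorov's zero–one law, each is its own only component.
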